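\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\enc}[1]{[\![#1]\!]}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\out}[2]{\overline{#1}\ang{#2}}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\Be}{\mathcal{B}\eta}
\newcommand{\tr}{\simeq_{\mathrm{tr}}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\fact}[2]{#1{:}#2}
\newcommand{\Paths}{\mathrm{Paths}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Val}{\mathrm{Val}}

\title{Theories from Functions as Processes}
\author{Claude}
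\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sangiorgi and Xu gave sufficient conditions for an encoding of the $\lambda$-calculus into the $\pi$-calculus to be fully abstract for L\'evy-Longo trees or for B\"ohm trees. In the same setting we give a necessary and sufficient condition that covers every $\lambda$-theory containing L\'evy-Longo tree equality: some encoding is fully abstract for the theory under bisimilarity if and only if the theory is $\Sigma^1_1$. On closed terms this holds for all $\lambda$-theories. In particular we obtain B\"ohm trees up to finite $\eta$, a case they left open. We also prove that no encoding yields these trees under trace congruence.
\end{abstract}

\section{Introduction}

An encoding of the $\lambda$-calculus into the $\pi$-calculus, together with a behavioural equivalence on processes, induces an equality on $\lambda$-terms. Identifying this equality is the \emph{full abstraction} problem for the encoding. For Milner's call-by-name encoding \cite{Mil92} under bisimilarity, the answer is the equality of L\'evy-Longo trees (LTs) \cite{San00,SW01}.

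Sangiorgi and Xu \cite{SX18} studied the problem for arbitrary compositional and uniform encodings. Their main theorem gives sufficient conditions for full abstraction with respect to LTs and to B\"ohm trees (BTs). They asked whether one can also obtain BTs up to finite $\eta$, whose equality is Morris's theory $\Hp$, and BTs up to infinite $\eta$, whose equality is $\Hs$. Sakayori and Sangiorgi \cite{SS25} later obtained LTs, BTs and $\Hs$ under bisimilarity in the Internal $\pi$-calculus, by varying the wires of one encoding. Wires are studied further in \cite{SSCC26}, and call-by-value in \cite{DHS22}. We know of no encoding for $\Hp$, and of no result that delimits the theories that encodings can induce.

We keep the calculus, the notion of encoding and the bisimilarity of \cite{SX18}, and let the theory vary. There are three contributions.
\begin{enumerate}
\item A $\lambda$-theory containing LT equality is induced by an encoding under bisimilarity if and only if it is $\Sigma^1_1$ (Theorem~\ref{t:main}). All the tree equalities above are instances, including $\Hp$.
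\item On closed terms the same characterisation holds for all $\lambda$-theories (Theorem~\ref{t:closed}). On open terms some hypothesis is needed, since no consistent recursively enumerable (r.e.) theory is induced (Proposition~\ref{p:re}).
\item Finite traces do not suffice. An encoding that validates LT equality and $\eta$ under trace congruence equates the identity with its infinite $\eta$-expansion. It therefore cannot induce $\Hp$ (Theorem~\ref{t:trace}).
\end{enumerate}

Without constraints on the translation, full abstraction is a matter of counting equivalence classes \cite{Par16}. Here the translation is given by finite contexts, and these can use a subterm only through its behaviour, which must not reveal more than its equivalence class. Our encodings are designed for this purpose. They do not mimic a reduction strategy and are not meant as implementations.

Several ideas come from earlier work. Approximating a $\Sigma^1_1$ equivalence by ordinal ranks, closing the approximations under finite chains, and saturating trees so that only their rank matters is the method of Fokina et al.\ \cite{FFH12} for isomorphism of computable trees. That weak bisimilarity can be $\Sigma^1_1$-hard is shown in \cite{JS08}. Reading persistent processes as closure operators follows concurrent constraint programming \cite{SRP91}; see also \cite{PSVV06}. Our paths are essentially the views of game semantics \cite{KNO02}, and the machine that composes them is in the style of \cite{CH98}.

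\medskip\noindent\emph{Structure of the paper.}
Sections~\ref{s:back} and~\ref{s:enc} fix the setting. Section~\ref{s:cond} states the characterisation and Section~\ref{s:constr} builds the encoding. Section~\ref{s:eta} treats theories with $\eta$, and Section~\ref{s:closed} arbitrary theories. Section~\ref{s:concl} concludes. The longer proofs are in the appendices.

\section{Background}\label{s:back}

\subsection{The $\lambda$-calculus}

We follow \cite{Bar84}. The variables are enumerated as $v_1,v_2,\ldots$. For $k\geq1$ we put $V_k=\{v_1,\ldots,v_k\}$, and $\Lambda_k$ is the set of terms with free variables in $V_k$. A \emph{$\lambda$-theory} $\T$ is a congruence $=_\T$ containing $\beta$-conversion. It is \emph{consistent} if it does not equate all terms. The theories $\Hs$ and $\Hp$ are the contextual equivalences that observe head normal forms and normal forms, respectively. The theory $\Be$ is generated by BT equality and $\eta$. We have $\Be\subsetneq\Hp\subsetneq\Hs$; see \cite{IMP19}, which also describes these theories by trees.

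A set of finite objects is $\Sigma^1_1$ if it is defined by an arithmetical formula preceded by an existential quantifier over sets of numbers. Equivalently, one can computably assign to each object a rooted subtree of $\mathbb N^{<\omega}$ that has an infinite branch exactly when the object is in the set \cite{Rog67}.

We use Nakajima trees in the following form. A \emph{command} $M\cdot\sigma$ is a term with an infinite sequence of arguments. Commands are evaluated by
\[
MN\cdot\sigma\to M\cdot(N::\sigma),\qquad (\lambda x.M)\cdot(N::\sigma)\to M\sub Nx\cdot\sigma .
\]
Besides the \emph{ordinary} variables $v_i$, take \emph{reserved} variables $y^d_i$ ($d\geq0$, $i\geq1$), which do not occur in the terms we encode. Let $y^d=(y^d_1,y^d_2,\ldots)$. A \emph{position} $\theta$ is a finite sequence of positive integers. Put $M@\varepsilon=M$. If
\[
(M@\theta)\cdot y^{|\theta|}\to^*\ell\cdot(P_1,P_2,\ldots)
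\]
with $\ell$ a variable, then $\ell$ is the \emph{label of $M$ at $\theta$}, and $M@\theta i=P_i$. Otherwise $M@\theta$ is unsolvable and there is no label at or below $\theta$. This partial labelling is \emph{the tree of $M$}.

Two terms have the same tree if and only if they are equal in $\Hs$ (\cite{Nak75}, \cite[Theorem~16.2.7]{Bar84}). The ordinary labels of $M$ are the variables that occur free in its BT, or equivalently in its LT. Evaluation steps are preserved by substitution, so induction on positions gives the following.

\begin{lemma}\label{l:tree}
\begin{enumerate}
\item If $\rho$ maps ordinary variables to ordinary variables, the tree of $M\rho$ is that of $M$ with the labels renamed by $\rho$.
\item The tree of $\lambda x.M$ is that of $M$ with $x$ renamed to $y^0_1$ and each $y^0_i$ to $y^0_{i+1}$.
\item Suppose $M@\theta$ is defined and $z$ is not the label at $\theta$ or at a prefix of $\theta$. Then $M$ and $M\sub Pz$ have the same label at $\theta$, or both have none.
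\end{enumerate}
\end{lemma}

\subsection{The asynchronous $\pi$-calculus}

As in \cite{SX18}, the calculus is polyadic and sorted, without sum or matching:
\[
P::=\mathbf 0\ \big|\ a(\tilde b).P\ \big|\ \out a{\tilde b}\ \big|\ P|P\ \big|\ \nu a\,P\ \big|\ {!a(\tilde b).P}\ \big|\ F\ang a,
\qquad F::=(a)P .
\]
Weak bisimilarity $\approx$ is defined with fresh names in inputs. It is closed under substitution and is a congruence \cite{SW01}. Two agents are \emph{may equivalent} if the same contexts allow them to reach a visible action. For \emph{asynchronous may equivalence} that action must be an output. A \emph{trace} is the sequence of visible actions of a finite run, where inputs may receive arbitrary names. \emph{Trace congruence} $\tr$ is equality of traces in all contexts. It lies between $\approx$ and may equivalence.

\section{Encodings and the theories they induce}\label{s:enc}

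An \emph{encoding} is always meant in the sense of \cite{SX18}. Variables are $\pi$-calculus names. The encoding is \emph{compositional}: there are agents $T_x$ and contexts $C^x_\lambda$, $C_{\rm app}$ such that
\[
\enc x=T_x,\qquad \enc{\lambda x.M}=C^x_\lambda[\enc M],\qquad \enc{MN}=C_{\rm app}[\enc M,\enc N],
\]
where $C^x_\lambda$ binds $x$ over its hole. It is also \emph{uniform}: it respects $\alpha$-conversion, commutes with substitutions of variables for variables, and introduces no free names. The image of a term is an abstraction.

\begin{definition}
An encoding and an equivalence $\asymp$ are \emph{complete} for $\T$ if $M=_\T N$ implies $\enc M\asymp\enc N$, for all $M,N$. They are \emph{sound} if the converse holds, and \emph{fully abstract} if both hold. In the last case we say that $\T$ is \emph{induced under $\asymp$}.
\end{definition}

\section{Conditions for full abstraction}\label{s:cond}

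We need only one consequence of containing LT equality.

\begin{definition}
A $\lambda$-theory $\T$ is \emph{erasing} if $M=_\T M\sub Pz$ whenever $z$ is not a label of $M$.
\end{definition}

\begin{lemma}\label{l:erasing}
Every $\lambda$-theory containing LT equality is erasing. Every consistent erasing $\lambda$-theory is contained in $\Hs$.
\end{lemma}

\begin{proof}
Substitution preserves head reduction steps and orders of unsolvability. So substituting for a variable absent from the LT does not change the LT. A theory not contained in $\Hs$ equates a solvable term with an unsolvable one, and hence equates $I=\lambda x.x$ with a closed unsolvable $U$. If it is erasing, then $x=_\T Ux=_\T Uy=_\T y$.
\end{proof}

\begin{theorem}[full abstraction]\label{t:main}
Let $\T$ be an erasing $\lambda$-theory, for instance one that contains LT equality. The following are equivalent:
\begin{enumerate}
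\item[(i)] some encoding is fully abstract for $\T$ under $\approx$;
\item[(ii)] $\T$ is $\Sigma^1_1$.
\end{enumerate}
If $\T$ is consistent, the encoding can be chosen to be also fully abstract for $\Hs$ under $\tr$, may equivalence and asynchronous may equivalence.
\end{theorem}

\begin{proof}[Proof that (i) implies (ii)]
By uniformity, the clauses for one variable determine those for all others, so the encoding is computable. Being a bisimulation is an arithmetical property of a set of pairs of processes. Hence $\enc M\approx\enc N$ is $\Sigma^1_1$.
\end{proof}

The converse is proved in the next section; here is the idea. The process $\enc M$ offers a collection of certificates, each claiming that $M$ equals some term $N$. The certificates of a compound term are assembled from those of its subterms and from a guessed equational derivation. The derivation must remain hidden, and its axioms cannot be checked in finite time. A certificate therefore displays only a \emph{degree}, which is an ordinal or $\infty$, and which can be $\infty$ only if all the axioms are true.

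The main difficulty lies with free variables. An occurrence of $x$ can find out which variable it is only by communicating on $x$. But the encoding of $(\lambda y.I)x$ must never do so visibly, since it has to be bisimilar to $\enc I$. We therefore let a term contact a variable only when an exploration of its tree has reached that variable. A certificate then has a second part, a \emph{clock}, which keeps answering as long as the exploration confirms the guesses. The time at which a wrong guess is exposed depends on the syntax of $M$. We hide it by also offering all clocks that stop after a finite time.

\section{The encoding}\label{s:constr}

The inconsistent theory is induced by an encoding that maps every term to an inactive process. We therefore fix a consistent, erasing, $\Sigma^1_1$ theory $\T$. Finite data are identified with natural numbers.

\subsection{Process components}\label{s:comp}

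In specifications we allow countable parallel compositions $\prod$, countable restrictions and input-guarded recursion. We write $!P$ for countably many copies of $P$. A transition involves at most two components, and the usual proof that $\approx$ is a congruence applies unchanged.

A specification is \emph{effective} if it is the unfolding of finitely many equations $A(n;\tilde a)=P$. Here $n$ is a number, and $P$ is built by the ordinary operators from holes and calls $A'(f(n);\tilde b)$, with $f$ partial computable. A call with undefined argument is $\mathbf 0$. This provides decidable case distinctions and, through $A(n)=A'(f(n))\mid A(n+1)$, products over r.e.\ sets.

\begin{lemma}\label{l:eff}
An effective specification is bisimilar, for every filling of its holes, to an ordinary context with no further free names in which each hole occurs once.
\end{lemma}

\paragraph{Programs.}
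A \emph{board} is a name that carries a board and a nullary signal. The $\lambda$-variables are boards. A \emph{fact} $\fact am$ says that the number $m$ is written on the board $a$. It is represented by $\s{Tell}(a,m)={!\s{Num}_m(a)}$, where
\[
\s{Num}_0(a)=\nu bz\,(\out a{b,z}\mid\overline z),\qquad
\s{Num}_{m+1}(a)=\nu bz\,(\out a{b,z}\mid\s{Num}_m(b)).
\]
A \emph{rule} $\varphi_1,\ldots,\varphi_r\Rightarrow\varphi$ has an ordered list of facts as premises and a fact as conclusion. The process for $\Rightarrow\fact an$ is $\s{Tell}(a,n)$. The process for a rule with first premise $\fact an$ is $!R_0(a)$, where
\[
R_m(b)=b(b',z).\big(z.(\s{Tell}(a,m)\mid P_m)\mid R_{m+1}(b')\big).
\]
Here $P_n$ is the process for the rest of the rule, and $P_m=\mathbf 0$ for $m\neq n$. Thus whatever is read is written back permanently.

A \emph{program} is a countable set of rules in which all but finitely many boards are declared hidden. We identify it with the product of its rules, with the hidden boards restricted. Let $X$ be a finite set of facts on public (that is, non-hidden) boards, and let $\mathrm{cl}(X)$ be its closure under the rules. A board is \emph{read under $X$} if some rule has a premise on it whose predecessors all lie in $\mathrm{cl}(X)$. The \emph{effect} of the program maps each $X$ to the public facts of $\mathrm{cl}(X)$ and the public boards read under $X$.

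\begin{lemma}\label{l:prog}
Programs with the same effect are bisimilar. After receiving the facts $X$, a program can emit exactly the public facts of $\mathrm{cl}(X)$.
\end{lemma}

Products and restrictions of programs are again programs. Their effects are obtained by closing under the effects of the components.

\paragraph{Menus.}
For a countable set $\F$ of parametrised processes, put
\[
\s{Menu}(o;\F)=\prod_{F\in\F}{!\nu h\,\big(\out oh\mid h(\tilde a).F\ang{\tilde a}\big)}.
\]
Each entry is offered infinitely often. So, up to $\approx$, a menu depends only on the set of bisimilarity classes of its entries. The following process takes one entry from each of $r$ menus and offers their combination with $H$:
\[
\s{Sel}(\tilde o;o;H)=o_1(h_1).\cdots.o_r(h_r).\nu h\,\Big(\out oh\mid h(\tilde a).\nu\tilde a_1\ldots\tilde a_r\big(\textstyle\prod_j\out{h_j}{\tilde a_j}\mid H\big)\Big).
\]
The names $\tilde a,\tilde a_j$ may be free in $H$, while $h,h_j$ may not.

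\begin{lemma}\label{l:sel}
If $\tilde o$ is not free in $H$ or in the entries, then
\[
!\nu\tilde x\tilde o\,\big(\textstyle\prod_j\s{Menu}(o_j;\F_j)\mid\s{Sel}(\tilde o;o;H)\big)\approx\s{Menu}(o;\F),
\]
where $\F$ consists of all $(\tilde a)\,\nu\tilde x\tilde a_1\ldots\tilde a_r(\prod_jF_j\ang{\tilde a_j}\mid H)$ with $F_j\in\F_j$. If $\tilde x$ is empty, the same holds with the replication placed on $\s{Sel}$ alone.
\end{lemma}

These three lemmas are proved in Appendix~\ref{a:proc}.

\subsection{Exploring a term}\label{s:expl}

An \emph{open path} is a word $\ell_0i_1\ell_1\cdots\ell_{d-1}i_d$, with $d\geq0$, that alternates variables and positive integers. A \emph{closed path} is an open path followed by a variable $\ell_d$. In both cases the position of the path $s$ is $\pos(s)=i_1\cdots i_d$, and $s$ \emph{prescribes} $\ell_r$ at $i_1\cdots i_r$. If the ordinary variable $v$ does not occur in $s$, then $s^v$ is obtained by renaming $y^0_1$ to $v$ and each $y^0_{i+1}$ to $y^0_i$.

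An \emph{environment} $\Gamma$ assigns a set of ordinary variables to each ordinary variable. A renaming $\rho$ is viewed as an environment with singleton values.

\begin{definition}
$M$ \emph{accepts} $s$ under $\Gamma$ if, wherever $s$ prescribes some $\ell$, the term $M$ has a label $\ell'$ such that either $\ell'$ is reserved and $\ell=\ell'$, or $\ell'$ is ordinary and $\ell\in\Gamma(\ell')$. We write $\Paths(M)$ for the set of paths accepted under the identity.

The path $s$ \emph{visits} an ordinary variable $x$ if $x$ is the label of $M$ at $\pos(t)$ for an accepted open prefix $t$ of $s$, possibly $s$ itself. It \emph{ends at} $x$ if this holds with $\pos(t)=\pos(s)$.
\end{definition}

Thus $M$ accepts $s$ under $\rho$ if and only if $s\in\Paths(M\rho)$. A set $X$ of facts determines the environment $\Gamma(x)=\{v : \fact x{\s{is}(v)}\in X\}$. In such a fact $x$ is a name, whereas $v$ is data, given by its index.

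\begin{definition}[explorer]
An \emph{explorer} of $M$ at $e$ is a program with the following effect. It reads $e$. For each $\fact e{\s{ask}(k,s)}\in X$, it
\begin{itemize}
\item adds $\fact e{\s{yes}(k,s)}$ if $M$ accepts $s$ under $\Gamma$;
\item reads each $x$ visited by $s$ and adds $\fact x{\s{tag}(j)}$ for all $j>k$;
\item adds $\fact x{\s{tag}(k)}$ if $s$ ends at $x$.
\end{itemize}
It reads and adds nothing else.
\end{definition}

This effect depends only on the tree of $M$. The tags will let a binder recognise its own variable in a way that the observer cannot forge.

To explore $M_1M_2$ we use a machine. A \emph{closure} is a reserved variable or a triple $(j,t,\sigma_0\cdots\sigma_{d-1})$. Here $j\in\{1,2\}$, $t$ is an open path with $|\pos(t)|=d$, and the $\sigma_r$ are \emph{stacks}, that is, infinite sequences of closures. All stacks that arise have finite descriptions. A state is a pair $(\kappa,\sigma)$ of a closure and a stack. The machine follows a given position, with one \emph{phase} for each prefix.
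\begin{itemize}
\item The phase for $\varepsilon$ starts from $\big((1,\varepsilon,\emptyset),\,(2,\varepsilon,\emptyset)::y^0\big)$. If the phase for $\theta$ ends with stack $\sigma$, the phase for $\theta i$ starts from $(\sigma(i),y^{|\theta|+1})$.
\item In a state $(\kappa,\sigma)$ with $\kappa$ a reserved variable, the phase ends with result $\kappa$ and stack $\sigma$.
\item In a state $((j,t,\sigma_0\cdots\sigma_{d-1}),\sigma_d)$, the machine issues the \emph{request} $(j,t)$ and waits for an \emph{answer} $\ell$. Let $\sigma'(i)=(j,t\ell i,\sigma_0\cdots\sigma_d)$ for all $i$. If $\ell=y^r_i$ with $r\leq d$, the next state is $(\sigma_r(i),\sigma')$. If $\ell$ is ordinary, the phase ends with result $\ell$ and stack $\sigma'$.
\end{itemize}
In the \emph{true run}, $(j,t)$ is answered by the label of $M_j$ at $\pos(t)$, and remains unanswered if there is none.

A \emph{dialogue for $s$} records a finite initial part of a run along $\pos(s)$ with arbitrary answers. It has an entry $(j,t)$ for each request and $(j,t\ell)$ for each answer. We require that an ordinary answer be the label prescribed by $s$ for the current phase, and that a phase start only if the previous result is the one prescribed by $s$. The dialogue is \emph{complete} if it produces all the labels of $s$ as results. These notions are decidable and do not involve $M_1,M_2$. For each $j$, the paths in the entries $(j,t)$ form a prefix-closed set. The dialogue is \emph{accepted} under $\Gamma$ if $M_j$ accepts $t$ for each entry $(j,t)$.

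\begin{lemma}\label{l:dial}
In the true run, the phase for $\theta$ ends with result $\ell$ if and only if $\ell$ is the label of $M_1M_2$ at $\theta$. Moreover, under any environment:
\begin{enumerate}
\item $M_1M_2$ accepts $s$ if and only if a complete dialogue for $s$ is accepted;
\item $s$ visits $x$ if and only if $x$ is the label of $M_j$ at $\pos(t)$ for an entry $(j,t)$ of an accepted dialogue for $s$, and $s$ ends at $x$ if and only if this entry can be taken in the phase for $\pos(s)$;
\item all environments under which $M_1M_2$ accepts $s$ have the same accepted dialogues for $s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:expl}
A variable has an effective explorer. There are effective contexts that turn explorers of $M_1$ and $M_2$ into explorers of $\lambda x.M_1$ and of $M_1M_2$.
\end{lemma}

The proofs are in Appendix~\ref{a:expl}.

\subsection{Derivations and degrees}\label{s:der}

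A subterm may be explored only in part, so we need equations relative to a set of paths. A \emph{$k$-schedule} is a code for a primitive recursive increasing sequence $S_0\subseteq S_1\subseteq\cdots$ of finite prefix-closed sets of paths whose ordinary variables lie in $V_k$. By taking cumulative unions and prefix closures, we can read every primitive recursive code as a $k$-schedule. We write $S$ both for the schedule and for $\bigcup_mS_m$.

Two computable operations produce schedules for subterms. For $v=v_{k+1}$, the $(k+1)$-schedule $S^v$ has $S^v_m=\{s^v:s\in S_m\}$. For $N_1,N_2\in\Lambda_k$, enumerate the sequences of entries that $N_1,N_2$ accept under the identity. Let $\Delta_m$ consist of those found within $m$ steps that are dialogues for a path of $S_m$. The $k$-schedule $S^j$ has as $S^j_m$ the set of paths $t$ such that $(j,t)$ occurs in $\Delta_m$.

A \emph{judgement} $M\rhd_SN$ consists of $k$, terms $M,N\in\Lambda_k$ and a $k$-schedule $S$. It is an \emph{axiom} if $M=_\T N$, or if $M,N$ are variables and $S\subseteq\{\varepsilon\}$. A \emph{derivation} is a finite tree built from arbitrary judgements at the leaves by the rules
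\[
\frac{L\rhd_SM\quad M\rhd_SN}{L\rhd_SN}\qquad
\frac{M\rhd_{S^v}N}{\lambda v.M\rhd_S\lambda v.N}\qquad
\frac{M_1\rhd_{S^1}N_1\quad M_2\rhd_{S^2}N_2}{M_1M_2\rhd_SN_1N_2}
\]
where $v=v_{k+1}$, and $S^1,S^2$ are computed from $S,N_1,N_2$.

The set of axioms is $\Sigma^1_1$. Fix a computable forest with one rooted tree for each judgement, having an infinite branch exactly for the axioms. The \emph{rank} of a node is $\infty$ if it lies on an infinite branch. Otherwise it is the least ordinal above the ranks of its children. Let $D$ be the countable set of ranks that occur, with $\infty$ greatest. For $\alpha\in D$, write $M\rhd^\alpha_SN$ if the judgement has a derivation in which the root attached to each leaf has rank at least $\alpha$. Each $\rhd^\alpha$ contains the axioms and is closed under the rules.

\begin{lemma}\label{l:sound}
If $M\rhd^\infty_SN$ and $S=\Paths(N)$, then $M=_\T N$.
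\end{lemma}

The proof, in Appendix~\ref{a:main}, uses that $\T$ is erasing. For $\alpha,\beta\in D$, write $\beta\prec\alpha$ if $\beta<\alpha$ or $\beta=\alpha=\infty$. The degree $\alpha$ is displayed by
\[
W_\alpha(u)=\s{Menu}(u;\{W_\beta:\beta\prec\alpha\}).
\]

\begin{lemma}\label{l:deg}
There are effective processes $W(\tilde g;u)$, for nonempty lists $\tilde g$ of nodes, and $\s{Min}(u_1,u_2,u)$ such that
\begin{enumerate}
\item $W(\tilde g;u)\approx W_\alpha(u)$, where $\alpha$ is the least rank in $\tilde g$;
\item $\nu u_1u_2\,(W_\alpha(u_1)\mid W_\beta(u_2)\mid\s{Min}(u_1,u_2,u))\approx W_{\min(\alpha,\beta)}(u)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{a:proc}.

\subsection{Certificates}\label{s:cert}

A \emph{question} is a triple $q=(k,N,S)$ with $N\in\Lambda_k$ and $S$ a $k$-schedule.

\begin{definition}[clock]
Let $q=(k,N,S)$ and $n\leq\omega$. A \emph{clock} $K_M(q,n;c)$ is a program with the following effect. It reads $c$ and adds $\fact cq$. For each $\fact c{\s{time}(m)}\in X$, it reads the variables visited in $M$ by the paths of $S_m$, and adds all tags on them. It adds $\fact c{\s{ok}(m)}$ if either
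\begin{itemize}
\item one of these variables $x$ has $|\Gamma(x)|\geq2$ (a \emph{conflict}), or
\item $M$ accepts all paths of $S_m$ under $\Gamma$, and $m<n$.
\end{itemize}
It reads and adds nothing else.
\end{definition}

Again the effect depends on $M$ only through its tree. The encoding has the form
\[
\enc M=(p)\,p(e,o).\big(E_M(e)\mid O_M(o)\big),
\]
where $E_M$ is an explorer and $O_M$ is bisimilar to a menu of certificates. Let $M_1,\ldots,M_r$, with $r\leq2$, be the immediate subterms of $M$. The two parts of $\enc{M_j}$ are recovered, up to $\approx$, by restricting $o$ or $e$ in $\nu p\,(\enc{M_j}\ang p\mid\out p{e,o})$. Indeed, an inaccessible menu and an explorer that is asked nothing are both bisimilar to $\mathbf 0$. We take $E_M$ from Lemma~\ref{l:expl}, and now define $O_M$.

A \emph{guess} for $q=(k,N,S)$ consists of a term $G\in\Lambda_k$ with the same outermost constructor as $M$, a derivation of $G\rhd_SN$, and a list $\tilde g$ of nodes that includes the roots attached to the leaves of the derivation. The guesses form an r.e.\ set. Each determines questions $q_j$ for the subterms, and a test for each $m$:
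\[
\begin{array}{l|l|l}
G&\text{questions}&\text{test at }m\\\hline
v&\text{none}&S_m\subseteq\Paths(v)\\
\lambda v.N_1\quad(v=v_{k+1})&q_1=(k+1,N_1,S^v)&\text{always true}\\
N_1N_2&q_j=(k,N_j,S^j)&M_1,M_2\text{ accept all dialogues of }\Delta_m
\end{array}
\]
The program $\s{Check}(c,c_1,\ldots,c_r)$ of the guess adds $\fact cq$. If $M=\lambda x.M_1$, it also adds $\fact x{\s{is}(v_{k+1})}$. On reading $\fact c{\s{time}(m)}$ it does the following.
\begin{enumerate}
\item[(a)] It asks a hidden copy of $E_M$ about $(0,s)$ for all $s\in S_m$, and about $(0,sv)$ for all open $s\in S_m$ and all ordinary $v$. If $sv$ and $sv'$ are accepted for some such $s$ and $v\neq v'$, it adds $\fact c{\s{ok}(m)}$.
\item[(b)] Once all paths of $S_m$ have been accepted, it performs the test. For an application, it submits the entries of each dialogue to hidden explorers of $M_1,M_2$, each entry after the previous one has been accepted.
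\item[(c)] Once the test has succeeded and all $\fact{c_j}{q_j}$ have been read, it adds all $\fact{c_j}{\s{time}(m)}$. If it then reads all $\fact{c_j}{\s{ok}(m)}$, it adds $\fact c{\s{ok}(m)}$.
\end{enumerate}
These instructions form an r.e.\ set of rules. A variant gives a clock $K_M(q,n;c)$ for any $n\leq\omega$: keep $\fact cq$ and step (a), and for each $m<n$ add $\fact c{\s{ok}(m)}$ once $\fact c{\s{time}(m)}$ has been read and all paths of $S_m$ have been accepted.

Let $\s{Deg}(u,u_1,\ldots,u_r)$ use $W(\tilde g;\cdot)$ and $r$ copies of $\s{Min}$ to display at $u$ the minimum of the ranks in $\tilde g$ and the degrees displayed at the $u_j$. Let $\tilde x$ be $x$ if $M=\lambda x.M_1$, and empty otherwise. With $\tilde a=(u,c)$ and $\tilde a_j=(u_j,c_j)$ in $\s{Sel}$, put
\begin{align*}
O_M(o)={}&\s{Menu}\big(o;\{(u,c)(W(g;u)\mid K_M(q,n;c)):g\text{ a node},\ q\text{ a question},\ n<\omega\}\big)\\
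&\Big|\ \prod_{q,\ \text{guess}}{!\nu\tilde x\tilde o\,\big(\textstyle\prod_jO_{M_j}(o_j)\mid\s{Sel}(\tilde o;o;\s{Deg}\mid\s{Check})\big)}.
\end{align*}
The three specifications are effective and well sorted. They depend only on the outermost constructor of $M$, and use the subterms only through holes. Their only free name is $x$ in the clause for the variable $x$. Lemma~\ref{l:eff} therefore turns them into a compositional and uniform encoding.

\begin{proposition}\label{p:nf}
For each $M$ there is a set $\Val(M)$ of triples $(q,\alpha,n)$, with $\alpha\in D$ and $n\leq\omega$, such that
\[
O_M(o)\approx\s{Menu}\big(o;\{(u,c)(W_\alpha(u)\mid K_M(q,n;c)):(q,\alpha,n)\in\Val(M)\}\big).
\]
It contains all triples with $n<\omega$. For $q=(k,N,S)$, call a renaming $\rho$ into $V_k$ \emph{suitable} if $S\subseteq\Paths(M\rho)$. Then:
\begin{enumerate}
\item if $(q,\alpha,\omega)\in\Val(M)$, a suitable $\rho$ exists, and $M\rho\rhd^\alpha_SN$ for every suitable $\rho$;
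\item if $M\rho\rhd^\alpha_SN$ for some suitable $\rho$, then $(q,\alpha,\omega)\in\Val(M)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{a:main}.

\subsection{Completeness and soundness}\label{s:cs}

We now finish the proof of Theorem~\ref{t:main}. We replace each $O_M$ by the menu of Proposition~\ref{p:nf}.

\paragraph{Completeness.}
Let $M=_\T M'$. By Lemma~\ref{l:erasing} the two terms have the same tree. So their explorers and clocks are bisimilar by Lemma~\ref{l:prog}, and they have the same suitable renamings. Both $M\rho\rhd_SM'\rho$ and its converse are axioms. By transitivity and Proposition~\ref{p:nf}, $\Val(M)=\Val(M')$. Hence $\enc M\approx\enc{M'}$.

\paragraph{Soundness.}
Let $\enc M\approx\enc N$. Since $\approx$ is a congruence, we may abstract the free variables and assume that $M,N$ are closed. The set $\Paths(N)$ is r.e., so it is the union of a $1$-schedule $S$. For $q=(1,N,S)$ we have $(q,\infty,\omega)\in\Val(N)$.

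Let $\enc N$ offer this certificate and receive its parameters $u,c$. Then $\enc M$ must answer with some $(q',\alpha,n)\in\Val(M)$. All later actions at $u$, at $c$, and at the names exchanged through them come from these two certificates. That of $N$ can emit $\fact cq$, so $q'=q$. It can answer every $\s{time}(m)$ by $\s{ok}(m)$, and closed terms have no conflicts, so $n=\omega$. It can descend through infinitely many nested menus from $u$. Hence there is an infinite $\prec$-descending sequence from $\alpha$, and $\alpha=\infty$. Proposition~\ref{p:nf}(1) gives $M\rhd^\infty_SN$, and Lemma~\ref{l:sound} gives $M=_\T N$.

\paragraph{The other equivalences.}
Suppose $M,N$ have the same tree. We may use the same programs for their explorers and clocks. We may also take the rules of $K(q,\omega;c)$ to be the increasing union of those of the $K(q,n;c)$, $n<\omega$. A finite run, in any context, involves finitely many certificates and finitely many rules of each. So it can be replayed using only certificates with finite $n$, and both terms offer all of these. Thus $\enc M\tr\enc N$, which implies both may equivalences.

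Suppose instead that the trees differ. After closing the terms, some path $s$ is accepted by exactly one of them. Consider the context that supplies $e,o$, runs the rules $\Rightarrow\fact e{\s{ask}(0,s)}$ and $\fact e{\s{yes}(0,s)}\Rightarrow\fact w0$, and restricts all names except $w$. With one term it reaches an output at $w$, and with the other it reaches no visible action. \qed

\section{Examples with $\eta$}\label{s:eta}

LT equality, BT equality, $\Hp$ and $\Hs$ are arithmetical. The theory generated by a $\Sigma^1_1$ set of equations is $\Sigma^1_1$. So Theorem~\ref{t:main} applies to every theory obtained by adding such a set to LT equality. In particular:

\begin{corollary}
Each of BT equality, $\Be$, $\Hp$ and $\Hs$ is induced under $\approx$ by an encoding into the asynchronous $\pi$-calculus.
\end{corollary}

For $\Be$ and $\Hp$ the encoding cannot also work for traces, as Milner's does for LTs. Let $J$ be a closed term with $J=_\beta\lambda xy.x(Jy)$. It has no normal form, so $\Hp$ and $\Be$ distinguish it from $I$.

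\begin{theorem}\label{t:trace}
If an encoding and $\tr$ are complete for LT equality and for $\eta$-conversion, then $\enc I\tr\enc J$. Hence neither $\Be$ nor $\Hp$ is induced under $\tr$.
\end{theorem}

The idea is to compose two $\eta$-expansions of the identity, of depths $d$ and $d'$, each with a variable at the bottom. The bottom of the deeper one must not be contacted first, because the other could erase it. But a fixed finite exchange between the two components cannot compare $d$ with $d'$. So for suitable depths neither bottom is contacted, and the trace does not depend on what is there. The details are in Appendix~\ref{a:trace}.

\section{Arbitrary theories}\label{s:closed}

The hypothesis on $\T$ in Theorem~\ref{t:main} cannot simply be dropped.

\begin{proposition}\label{p:re}
No consistent r.e.\ $\lambda$-theory is induced under $\approx$ or under $\tr$.
\end{proposition}

\begin{proof}
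Suppose $\T$ is induced. Let $A$ be the set of terms $M$ with $M=_\T M\sub yx$ for fresh $y$, and put $P=\enc M\ang p$ for fresh $p$. We claim that $M\notin A$ if and only if $x$ occurs in a trace of $P$ before having been received. If $M\in A$, then $P$ has the traces of a process in which $x$ is not free, so there is no such trace. If there is no such trace, then $P\approx\nu x\,P\approx P\sub yx$, so $M\in A$ by uniformity and soundness.

Thus the complement of $A$ is r.e. If $\T$ is r.e., then $A$ is decidable. But $A$ is closed under $\beta$-conversion and contains $I$, and by consistency it does not contain $x$. No such set is decidable, by Scott's theorem \cite[Theorem~6.6.2]{Bar84}.
\end{proof}

The obstruction disappears when only closed terms are compared.

\begin{theorem}\label{t:closed}
Let $\T$ be any $\lambda$-theory. There is an encoding such that $M=_\T N\iff\enc M\approx\enc N$ for all closed $M,N$ if and only if $\T$ is $\Sigma^1_1$.
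\end{theorem}

\begin{proof}
A theory is determined by its closed equations, so necessity follows as before. For sufficiency we simplify Section~\ref{s:constr}. Omit schedules and explorers. The axioms are the equations of $\T$, so $\rhd^\infty$ is $=_\T$. A question is a pair $(k,N)$.

In the first menu of $O_M$, use the program $\Rightarrow\fact cq$ in place of the clocks. The program $\s{Check}$ adds $\fact cq$, and for an abstraction also $\fact x{\s{is}(v_{k+1})}$. For $M=x$ and $G=v$ it has the rule $\fact x{\s{is}(v)}\Rightarrow\fact c{\s{ok}}$. Otherwise it adds $\fact c{\s{ok}}$ on reading all $\fact{c_j}{q_j}$ and $\fact{c_j}{\s{ok}}$.

By Lemmas~\ref{l:sel} and~\ref{l:deg}, $O_M$ is bisimilar to a menu whose entries consist of some $W_\alpha$ and a program announcing one question. Let $\rho$ be a renaming into $V_k$. We claim that $M\rho\rhd^\alpha N$ if and only if some entry with degree $\alpha$ and question $(k,N)$ derives $\s{ok}$ from the facts $\fact x{\s{is}(\rho(x))}$. This follows by induction on $M$. Given such an entry, the induction hypothesis and the rule for the constructor give $M\rho\rhd^\alpha G$, and the guess gives $G\rhd^\alpha N$. Conversely, guess $G=M\rho$, put a node of rank $\alpha$ in $\tilde g$, and take entries of degree $\infty$ for the subterms.

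For closed $M$, the program of an entry reads no public board, and adds just $\fact cq$ and possibly $\fact c{\s{ok}}$. Entries without $\s{ok}$ exist for all $q$ and $\alpha$. Entries with $\s{ok}$ exist exactly when $M\rhd^\alpha N$. This depends only on the $\T$-class of $M$, which gives completeness by Lemma~\ref{l:prog}. Soundness follows as in Section~\ref{s:cs}, using the entry of $N$ that has question $(1,N)$ and degree $\infty$ and derives $\s{ok}$.
\end{proof}

Thus $\beta$-conversion and $\beta\eta$-conversion are obtained on closed terms but not on all terms. The closure of $\beta$-conversion under the $\omega$-rule is $\Pi^1_1$-complete \cite{IS09}, so it is not obtained even on closed terms.

\section{Conclusions and future work}\label{s:concl}

Above LT equality, the only limit on the theories induced under bisimilarity is the logical complexity of bisimilarity itself. The table shows when a fully abstract encoding exists. The first row was known \cite{San00,SX18}, as was $\Hs$ under bisimilarity in the Internal $\pi$-calculus \cite{SS25}.

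\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
theory&$\approx$&$\approx$, closed terms&$\tr$\\\hline
LT equality&yes&yes&yes\\
$\Be$, $\Hp$&yes&yes&no\\
$\Hs$&yes&yes&yes\\
erasing and $\Sigma^1_1$&yes&yes&not always\\
consistent and r.e.&no&yes&no\\
not $\Sigma^1_1$&no&no&no\\\hline
\end{tabular}
\end{center}

\noindent The last entry holds because $\tr$ is arithmetical.

Two questions remain. We have not characterised the non-erasing theories that are induced on open terms. Also, Theorem~\ref{t:trace} concerns trace congruence, and does not settle whether $\Hp$ can be induced under the may and must equivalences of \cite{SX18}.

\appendix

\section{The proofs for the process components}\label{a:proc}

\begin{proof}[Proof of Lemma~\ref{l:eff}]
We use the standard representations of recursion and data \cite{SW01}. Each equation becomes a replicated input at a private name. A number is represented by a private persistent numeral. A call runs its own deterministic computation of $f(n)$, for instance by a counter machine, and on termination sends the result and the name parameters to the server of the equation. Each hole is placed once in a private server $!a(p).[\cdot]\ang p$, or $!a(x,p).[\cdot]\ang p$ if it is used under a binder for $x$. Its occurrences become calls to that server.

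The auxiliary names are never exported. The steps on them cannot be disabled, and they commute with all other transitions. Relate each reachable process to the specification obtained by completing all pending calls and unfolding, with a nonterminating call read as $\mathbf 0$. Auxiliary steps leave this specification unchanged, and every other step is a step of the specification. Conversely, a step of the specification involves at most two prefixes, which finitely many auxiliary steps make available. So the relation is a weak bisimulation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prog}]
To each process reachable from a program we associate an abstract state $(X,\Sigma)$. The set $X$ contains the facts whose reception from the observer has been completed, by an input on a signal. The list $\Sigma$ contains the unfinished exchanges with the observer. These are the remainders of numerals being emitted, and the prefixes of readers waiting on names received from the observer. Such a prefix is recorded with its board $a$ and counter $m$, but without its continuation $P_m$. The names involved are fresh, so the items of $\Sigma$ take part in no internal communication.

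By induction on the run, the following hold:
\begin{itemize}
\item every active $\s{Tell}(a,m)$, and every numeral $m$ being transmitted internally on $a$, has $\fact am\in\mathrm{cl}(X)$;
\item every active reader belongs to a premise whose predecessors lie in $\mathrm{cl}(X)$;
\item every fact of $X$ has an active $\s{Tell}$.
\end{itemize}
A $\tau$-step leaves $(X,\Sigma)$ unchanged. By these invariants, a visible step does one of three things. It advances an item of $\Sigma$, possibly adding a fact to $X$; or it starts an input on a public board read under $X$; or it starts the output of a public fact of $\mathrm{cl}(X)$.

Conversely, each of these steps is possible after some $\tau$-steps. Rules and $\s{Tell}$ processes are replicated. So, by induction on the derivation of a fact of $\mathrm{cl}(X)$, internal steps can activate its $\s{Tell}$. They can then activate the reader of any premise whose predecessors lie in $\mathrm{cl}(X)$. Hence the process is bisimilar to its abstract state, whose transitions depend only on the effect.
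\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sel}]
Let $Y$ be the process under the replication. It can only perform $r$ internal steps, which select entries $F_1,\ldots,F_r$, and every selection is possible. Let $Y_i$ range over the resulting processes.

Relate $\nu\tilde b\,({!Y}\mid Y'\mid R)$ to $\nu\tilde b\,(\prod_i{!Y_i}\mid R)$, where $R$ is arbitrary and $Y'$ is a finite product of unfinished selections. A selection step on the left needs no answer, since a finished $Y_i$ can be moved into $R$ on both sides. A step on the right that involves new copies of some $Y_i$ is matched by first making those selections. Steps of $R$ are matched by themselves. Thus $!Y\approx\prod_i{!Y_i}$.

In $Y_i$ the remaining offers at $\tilde o$ are inaccessible and can be removed. The inputs at the private names $h_j$ can be moved under the input at $h$, and the communications on them performed. This gives $Y_i\approx\nu h\,(\out oh\mid h(\tilde a).F\ang{\tilde a})$ for the corresponding $F\in\F$. The variant has the same proof, since taking an offer leaves a menu unchanged.
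\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:deg}]
We first prove a uniqueness property. Suppose that processes $Z_i(u)$, index sets $B_i$ and degrees $\alpha_i$ satisfy
\[
Z_i(u)\approx\s{Menu}(u;\{Z_j:j\in B_i\}),\qquad \{\alpha_j:j\in B_i\}=\{\beta:\beta\prec\alpha_i\}.
\]
We claim that $Z_i(u)\approx W_{\alpha_i}(u)$. Let $Q$ be a finite product, on distinct subjects, of such menus and of processes $h(u).Z_j(u)$. Let $\widehat Q$ be the corresponding product of processes $W_{\alpha_i}(u)$ and $h(u).W_{\alpha_j}(u)$. Neither has a $\tau$-step. Their visible steps correspond, and lead to a process bisimilar to some $Q'$ and to $\widehat{Q'}$. Every $\tau$-derivative of a process bisimilar to $Q$ is again bisimilar to $Q$. So the pairs $(P,\widehat Q)$ with $P\approx Q$ form a weak bisimulation, which proves the claim.

(1) Let $W(g_1\cdots g_r;u)$ be the menu of all $W(g'_1\cdots g'_rg;\cdot)$, where $g'_i$ is a child of $g_i$ and $g$ is any node. The least rank of each new list is $\prec\alpha$. If $\beta\prec\alpha$, each $g_i$ has a child of rank at least $\beta$, and we can take $g$ of rank $\beta$. So the claim applies.

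(2) Put $\s{Min}(u_1,u_2,u)={!\s{Sel}(u_1,u_2;u;\s{Min}(a_1,a_2,a))}$, and call the left-hand side $Z_{\alpha,\beta}(u)$. By Lemma~\ref{l:sel}, it is bisimilar to the menu of all $Z_{\alpha',\beta'}$ with $\alpha'\prec\alpha$ and $\beta'\prec\beta$. The values $\min(\alpha',\beta')$ are exactly the $\gamma\prec\min(\alpha,\beta)$, so the claim applies again.
\end{proof}

\section{The proofs for the explorers}\label{a:expl}

\begin{proof}[Proof of Lemma~\ref{l:dial}]
Each closure denotes a term. A reserved variable denotes itself. The closure $(j,t,\sigma_0\cdots\sigma_{d-1})$ denotes $M_j@\pos(t)$ with each $y^r_i$, $r<d$, simultaneously replaced by the denotation of $\sigma_r(i)$. A state thus denotes a command. The initial state denotes the reduct of $M_1M_2\cdot y^0$.

Consider a request $(j,t)$, and apply the substitution given by $\sigma_0,\ldots,\sigma_d$ to the evaluation of $(M_j@\pos(t))\cdot y^d$. If there is no label, this shows that the current command diverges. Otherwise it shows that the current command evaluates to the command of the next state, or, for an ordinary answer $\ell$, to $\ell$ applied to the denotation of $\sigma'$.

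This takes at least one evaluation step unless $M_j@\pos(t)$ is itself a variable. If the phase continues in that case, the variable is $y^r_i$ with $r<d$, so the new closure is a proper constituent of the old one. Closures are well founded, so this cannot happen infinitely often in a row. An infinite phase therefore gives an infinite evaluation. By induction on $\theta$, the phase for $\theta$ ends exactly when $M_1M_2$ has a label there. Its result is that label, and its stack denotes the terms $(M_1M_2)@\theta i$.

The control of the machine does not depend on which ordinary variable is given as an answer. So, by induction on their length, the accepted dialogues for $s$ are initial parts of the true run, with each ordinary answer $x$ replaced by the label $v$ that $s$ prescribes for the phase. They extend as long as $v\in\Gamma(x)$ and the reserved results agree with $s$. An ordinary answer in the true run is the label of $M_1M_2$ for the current phase, and every ordinary label arises in this way. This gives (1) and (2). If $s$ is accepted, all the conditions $v\in\Gamma(x)$ hold, which gives (3).
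\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:expl}]
No program below adds an $\s{is}$ fact on a public board, so $\Gamma$ is fixed by $X$. We give the rules for a query $(k,s)$ and take their union over all queries. Every rule has $\fact e{\s{ask}(k,s)}$ as an additional first premise.

\emph{Variable $x$.} The rules are:
\begin{itemize}
\item $\Rightarrow\fact x{\s{tag}(j)}$ for $j>k$, and also for $j=k$ if $\pos(s)=\varepsilon$;
\item $\fact x{\s{is}(v)}\Rightarrow\fact e{\s{yes}(k,s)}$ for each $v$ with $s\in\Paths(v)$;
\item $\Rightarrow\fact e{\s{yes}(k,s)}$ if $s=\varepsilon$;
\item $\fact x0\Rightarrow\fact x0$, which ensures that $x$ is read.
\end{itemize}

\emph{Application.} Use explorers of $M_1,M_2$ at hidden boards $e_1,e_2$. For a dialogue $(j_1,t_1)\cdots(j_n,t_n)$ for $s$, let $k_i=k$ if the $i$-th entry belongs to the phase for $\pos(s)$, and $k_i=k+1$ otherwise. Write $\varphi_i$ for $\fact{e_{j_i}}{\s{yes}(k_i,t_i)}$. The rules are
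\[
\varphi_1,\ldots,\varphi_{n-1}\Rightarrow\fact{e_{j_n}}{\s{ask}(k_n,t_n)}\qquad\text{and}\qquad
\varphi_1,\ldots,\varphi_n\Rightarrow\fact e{\s{yes}(k,s)},
\]
the first for each nonempty dialogue and the second for each complete one. The $\s{yes}$ facts are correct by Lemma~\ref{l:dial}(1).

A request that follows accepted entries is itself accepted, and an answer $t\ell$ visits the same variables as its request $t$. The entries for each $j$ are prefix-closed. So by Lemma~\ref{l:dial}(2), the queries issued visit exactly the variables that $s$ visits. Each of these variables is the end of a query with parameter at most $k+1$, so it receives all tags above $k$. It receives tag $k$ exactly when it is the end of a query in the last phase, that is, when $s$ ends at it. No smaller tag is written.

\emph{Abstraction $\lambda x.M_1$.} Choose $v$ not occurring in $s$. For each prefix $t$ of $s$, let $\psi_t$ be a fact on a hidden board, specific to $(k,s,t)$. Include the rules $\Rightarrow\psi_\varepsilon$, $\psi_t\Rightarrow\psi_{ti}$ for each open prefix $ti$, and $\psi_s\Rightarrow\fact e{\s{yes}(k,s)}$.

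For each closed prefix $t\ell$, take a separate explorer of $M_1$ at $e'$, with its own hidden $x$ and $e'$. Give it the rules $\Rightarrow\fact x{\s{is}(v)}$ and $\psi_t\Rightarrow\fact{e'}{\s{ask}(k+1,(t\ell)^v)}$, together with
\[
\fact x{\s{tag}(k+1)}\Rightarrow\psi_{t\ell}\quad\text{if }\ell=y^0_1,\qquad
\fact{e'}{\s{yes}(k+1,(t\ell)^v)}\Rightarrow\psi_{t\ell}\quad\text{otherwise}.
\]
For the longest open prefix $t$ of $s$, take one more such explorer, with the rules $\Rightarrow\fact x{\s{is}(v)}$ and $\psi_t\Rightarrow\fact{e'}{\s{ask}(k,t^v)}$.

We show by induction on $t$ that $\psi_t$ is derived exactly when $\lambda x.M_1$ accepts $t$. Let $t$ be open and accepted. By Lemma~\ref{l:tree}(2), $M_1$ accepts $t^v$ under $\Gamma[x\mapsto\{v\}]$. The single query of the copy for $t\ell$ writes tag $k+1$ on $x$ exactly when the label of $M_1$ at $\pos(t)$ is $x$. This settles the case $\ell=y^0_1$. In the other case $\ell\neq v$, so $M_1$ accepts $(t\ell)^v$ exactly when $\lambda x.M_1$ accepts $t\ell$.

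Queries are issued only for accepted $t$. So the public variables they visit are those that $s$ visits. Each is the end of one of the queries, and only the last explorer can write tag $k$. The effect is therefore as required.
\end{proof}

\section{The proofs for derivations and certificates}\label{a:main}

\begin{proof}[Proof of Lemma~\ref{l:sound}]
Say that a schedule $S$ \emph{fits} a term $Z$ if, for every open $s\in S$ and every $\ell$, we have $s\ell\in S$ exactly when $\ell$ is the label of $Z$ at $\pos(s)$. This implies $S\subseteq\Paths(Z)$. Fitting is preserved by $=_\T$ (Lemma~\ref{l:erasing}), and by substitution for a variable that does not occur in $S$ (Lemma~\ref{l:tree}(3)). On the terms that $S$ fits, with arbitrary ordinary free variables, let $\equiv_S$ be the equivalence generated by $=_\T$ and the pairs $(Z,Z\sub Pz)$ with $z$ not occurring in $S$.

We prove by induction on derivations from axioms:
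\begin{center}
if $M\rhd^\infty_SN$ and $S$ fits $N$, then $S$ fits $M$ and $M\equiv_SN$.
\end{center}
This is clear for equations of $\T$ and for transitivity. If $S\subseteq\{\varepsilon\}$ fits a variable, then $S$ is empty. It then fits all terms, and $\equiv_S$ relates any two of them.

\emph{Application.} Let $S$ fit $N_1N_2$. We first show that $S^j$ fits $N_j$. Clearly $S^j\subseteq\Paths(N_j)$. Let $t\in S^j$ be open, and let $\ell$ be the label of $N_j$ at $\pos(t)$. Cut an accepted dialogue at the request $(j,t)$. The result is a dialogue for the open path $s\in S$ of the current phase. If $\ell$ is reserved, the answer $\ell$ extends it to an accepted dialogue for $s$. If $\ell$ is ordinary, it is the label of $N_1N_2$ at $\pos(s)$. Then $s\ell\in S$, and the answer gives an accepted dialogue for $s\ell$. In both cases $t\ell\in S^j$.

Next, if $S^j$ fits $Z_j$ for $j=1,2$, then $S$ fits $Z_1Z_2$. Indeed, let $s\in S$ be open. Every request $(j,t)$ of the true run on $N_1,N_2$ along $\pos(s)$ has $t\in S^j$. At that position $Z_j$ and $N_j$ have the same label, or none. So the two true runs coincide, and Lemma~\ref{l:dial} applies.

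By the induction hypothesis, $M_j\equiv_{S^j}N_j$. It remains to transport one generating step, say on the left of a term $Z_2$ that $S^2$ fits. Steps of $\T$ are preserved by congruence. For a pair $(Z,Z\sub Pz)$, take a fresh $z'\notin V_k$ and put $Z'=Z\sub{z'}z$. Then $S^1$ fits $Z'$, so $S$ fits $Z'Z_2$. Both $ZZ_2$ and $(Z\sub Pz)Z_2$ arise from $Z'Z_2$ by substitution for $z'$, so they are related by $\equiv_S$.

\emph{Abstraction.} By Lemma~\ref{l:tree}(2), $S$ fits $\lambda v.Z$ if and only if $S^v$ fits $Z$. Again it suffices to transport a pair $(Z,Z\sub Pz)$. Take a fresh $z'\notin V_{k+1}$ and put $Z'=Z\sub{z'v}z$. Then $S^v$ fits $Z'$, so $S$ fits $\lambda v.Z'$. Substituting $\lambda v.z$ and $\lambda v.P$ for $z'$ in this term gives, up to $\beta$, the terms $\lambda v.Z$ and $\lambda v.(Z\sub Pz)$. This completes the induction.

Finally let $S=\Paths(N)$. It fits $N$, and every $Z$ that it fits has the tree of $N$. So a variable not occurring in $S$ is not a label of $Z$. Since $\T$ is erasing, $\equiv_S$ is contained in $=_\T$.
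\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nf}]
We use induction on $M$. The first menu in $O_M$ provides all triples with $n<\omega$. By Lemmas~\ref{l:sel} and~\ref{l:deg}, the rest of $O_M$ provides an entry $(u,c)(W_\alpha(u)\mid K)$ for each $q$, each guess, and each choice of triples $(q'_j,\alpha_j,n_j)\in\Val(M_j)$. Here $\alpha$ is the minimum of the $\alpha_j$ and the ranks in $\tilde g$, and
\[
K=\nu\tilde xc_1\ldots c_r\,\big(\s{Check}\mid\textstyle\prod_jK_{M_j}(q'_j,n_j;c_j)\big).
\]
We show that $K$ has the effect of a clock.

Call a renaming $\rho$ into $V_k$ \emph{good at $m$} if $S_m\subseteq\Paths(M\rho)$ and the test at $m$ succeeds under $\rho$. This condition becomes stronger as $m$ grows. Let $n_*$ be the least $m$ at which no renaming is good, or $\omega$ if there is no such $m$. Put $n=\min(n_*,n_1,\ldots,n_r)$ if $q'_j=q_j$ for all $j$, and $n=0$ otherwise.

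Fix $X$ with $\fact c{\s{time}(m)}\in X$. Step (a) reads exactly the variables visited by $S_m$. It writes all tags on them, since each is the end of a path in the prefix-closed set $S_m$. Steps (b) and (c) start only when $S_m$ is accepted, and they visit no other public variable. For an application this follows from Lemma~\ref{l:dial}(2), because the entries are submitted in order and the clocks are called only after the test has succeeded. For an abstraction it follows from Lemma~\ref{l:tree}(2). It remains to determine when $\s{ok}(m)$ is added.
\begin{itemize}
\item If there is a conflict, step (a) adds it.
\item If there is no conflict and $S_m$ is not accepted, no step adds it.
\item Suppose there is no conflict and $S_m$ is accepted. Each variable at a position where $S_m$ prescribes a label has that label as its only value in $\Gamma$. So some $\rho$ into $V_k$ has $S_m\subseteq\Paths(M\rho)$. The test has the same outcome under $\Gamma$ and under every such $\rho$, by Lemma~\ref{l:dial}(3) for an application and trivially otherwise. Hence it succeeds exactly when $m<n_*$. If it succeeds and all $q'_j=q_j$, the subterms accept their scheduled paths without conflict. Their clocks then answer exactly when $m<n_j$. So $\s{ok}(m)$ is added exactly when $m<n$.
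\end{itemize}
Thus $K\approx K_M(q,n;c)$ by Lemma~\ref{l:prog}. Let $\Val(M)$ consist of the triples obtained in this way and those with finite $n$.

(1) Let $(q,\alpha,\omega)\in\Val(M)$. It comes from a guess with $G\rhd^\alpha_SN$ and $n_*=\omega$, and from triples $(q_j,\alpha_j,\omega)$ with $\alpha_j\geq\alpha$. There are finitely many maps from the free variables of $M$ to $V_k$. So one renaming is good at every $m$, and it is suitable.

Let $\rho$ be any suitable renaming. It passes all the tests, since their outcome is the same for all suitable renamings. By transitivity, it suffices to prove $M\rho\rhd^\alpha_SG$.
\begin{itemize}
\item If $M=x$ and $G=v$, then $S\subseteq\Paths(\rho(x))\cap\Paths(v)$. So $\rho(x)=v$ or $S\subseteq\{\varepsilon\}$, and the judgement is an axiom.
\item If $M=\lambda x.M_1$, put $v=v_{k+1}$ and $\rho'=\rho[x\mapsto v]$. Then $M\rho=\lambda v.M_1\rho'$ and $\rho'$ is suitable for $q_1$. Apply the induction hypothesis and the abstraction rule.
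\item If $M=M_1M_2$, the tests give $S^j\subseteq\Paths(M_j\rho)$. Apply the induction hypothesis and the application rule.
\end{itemize}

(2) Guess $G=M\rho$ with the given derivation. Let $\tilde g$ consist of the roots attached to its leaves and a node of rank $\alpha$. Then $\rho$ is good at every $m$. The term in $q_j$ is $M_j\rho$, or $M_1\rho'$ for an abstraction, and this renaming is suitable for $q_j$. Reflexive judgements are axioms, so $(q_j,\infty,\omega)\in\Val(M_j)$ by the induction hypothesis. The resulting triple is $(q,\alpha,\omega)$.
\end{proof}

\section{The proof of Theorem~\ref{t:trace}}\label{a:trace}

Let $\T$ be the theory induced under $\tr$. It contains LT equality and $\eta$. Put
\[
J_0[A]=A,\qquad J_{d+1}[A]=\lambda xy.x(J_d[A]\,y),\qquad A\circ B=\lambda x.A(Bx),
\]
with $x,y$ fresh. Then $J_d[I]=_{\beta\eta}I$, $J_d[J]=_\beta J$ and $J_1[A]\circ J_1[B]=_\beta J_1[B\circ A]$. The last equation shows that $J\circ J$ and $J$ have the same LT. It also shows that, for $d>d'$, the terms
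\begin{equation}\label{e:cut}
J_d[z]\circ J_{d'}[\Omega]\qquad\text{and}\qquad J_{d'}[\Omega]\circ J_d[z]
\end{equation}
convert to terms $J_{d'}[U]$ with $U$ unsolvable. So $z$ is not a label of either, and both are $\T$-equal to closed terms.

Let $\{X,Y\}=\{I,J\}$, and let $\xi$ be a trace of $C[\enc X]$. We show that it is a trace of $C[\enc Y]$. For a variable $w$ put
\[
L_d[w]=(\lambda abc.J_d[w])\,X\,Y\,\Omega ,
\]
where $w$ is allowed to be captured. For $w=a,b,c$, and for a fresh $w=z$, this term is $\T$-equal to $X$, $Y$, $J_d[\Omega]$ and $J_d[z]$, respectively. By uniformity, the four encodings differ only in the occurrences of $w$ within $T_w$.

\paragraph{Splitting the run.}
For a fresh name $m$, let $P(A)={!m(p).\enc A\ang p}$. Let $Q(B)$ be $C[\enc{[\cdot]\circ B}]$ with the remaining hole filled by $(p)\out mp$. The laws for private replications \cite{SW01} give
\[
C[\enc{A\circ B}]\approx\nu m\,(P(A)\mid Q(B))
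\]
whenever $A$ has no free variable other than $z$. Since $X=_\T X\circ X$, the process $\nu m\,(P(X)\mid Q(X))$ has a run with trace $\xi$. This run projects to traces $\xi_1$ of $P(X)$ and $\xi_2$ of $Q(X)$, and fixes a way of interleaving and synchronising them.

As $L_d[a]=_\T X$, we can choose for every $d$ a run of $P(L_d[a])$ with trace $\xi_1$ and a run of $Q(L_d[a])$ with trace $\xi_2$. For any $d,d'$, these combine into a run of $\nu m\,(P(L_d[a])\mid Q(L_{d'}[a]))$ with trace $\xi$. Before each visible action or synchronisation, we perform the internal steps needed for it, first those of $P$ and then those of $Q$.

\paragraph{Colours.}
Colour the occurrences of $a$ within $T_a$ red in $P$ and blue in $Q$. Coloured occurrences keep their colour during the run. An uncoloured occurrence that is instantiated takes the colour, if any, of the occurrence that instantiates it. A step \emph{uses} a colour if it fires an input or output whose subject has that colour, or if its subject is uncoloured and it sends a name of that colour to the observer.

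Until a colour is first used, the run can be replayed with $w$ changed to $b$, $c$ or $z$, independently on the two sides, and with the same visible actions. Indeed, the two processes differ only at coloured occurrences, and a step that uses no colour preserves this. If a colour has been changed to $z$ and the next step would use it, then the changed process has a visible action involving $z$.

Which colours are used first depends on finitely much information about each run. In a run of one side, give each occurrence at most one \emph{origin}, propagated in the same way as colours. The origin is either the subterm $T_a$ or one of the finitely many places of $\xi_i$ at which a name is received. The \emph{type} of the run records the origin of each name sent in $\xi_i$. It also records the order in which the origins first occur as subjects of a step, relative to one another and to the actions of $\xi_i$. There are finitely many types. By induction along the interleaving, the two types determine the colours of all names exchanged. They therefore determine whether a colour is used in the combined run, and which are used first.

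\paragraph{Conclusion.}
Choose an infinite set of depths $d$ with one type for $P$, and an infinite set of depths $d'$ with one type for $Q$. Suppose that red is used first. Take $d>d'$, and change red to $z$ and blue to $c$. Then $C[\enc{L_d[z]\circ L_{d'}[c]}]$ has a trace in which $z$ occurs without having been received. This is impossible, because by \eqref{e:cut} the term is $\T$-equal to a closed one. If blue is used first, take $d'>d$ and argue symmetrically.

So no colour is used. Changing both colours to $b$ shows that $\xi$ is a trace of $C[\enc{L_d[b]\circ L_{d'}[b]}]$. This term is $\T$-equal to $Y\circ Y$, and hence to $Y$. \qed

\end{document}
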